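\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title[Smooth Complete Intersections in Orthogonal Grassmannians]{Rational Simple Connectedness of Smooth Complete Intersections in Orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a smooth complete intersection of multidegree $(d_1,\dots,d_c)$ and dimension at least three in $OG(k,n+1)$, where $n\ge 2k+2$, is rationally simply connected if and only if $n\ge k\sum d_j^2+2k+2$. The complete intersection need not be general. In the same range it is strongly rationally simply connected. The proof also settles the case of smooth complete intersections in ordinary and symplectic Grassmannians.
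\end{abstract}
\maketitle

\section{Introduction}

A family of rationally connected varieties over a complex curve has a section \cite{ghs}. Rational simple connectedness was introduced to obtain such theorems over surfaces \cite{djs,djhs}. It asks that the rational curves of large degree through two general points form a rationally connected family, and that the variety contain a very twisting surface ruled by lines. Section \ref{secrss} gives the definition. The strong version allows any number of points, and it implies weak approximation over function fields of curves \cite[Theorem 4.7]{has}.

The earlier results closest to this paper are the following.
\begin{enumerate}
\item Rational homogeneous spaces and smooth horospherical varieties of Picard number one are treated in \cite{djhs,zhu}.
\item Complete intersections in $\PP^n$ are treated in \cite{hs,starr,djs,deland}. In the range $\sum d_j^2\le n$, DeLand constructs very twisting surfaces when the scheme of lines is smooth.
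\item Findley \cite{findley} treats a general hypersurface of degree $d$ in $Gr(k,n+1)$ with $(3k-1)d^2-d<n-4k$; see also \cite{sx}. He conjectured that $kd^2\le n$ is the sharp range for sections over surfaces.
\item Ghosh \cite[Theorem 6.14]{ghosh} proves that a general hypersurface of degree $d$ in $OG(k,n+1)$ is rationally simply connected if $n\ge(3k-1)d^2-d+8k+3$.
\end{enumerate}
We remove the generality hypothesis from Ghosh's theorem, and we do so in the whole range of degrees in which the conclusion can hold.

\begin{thm}\label{introthm}
Let $n\ge2k+2$, and let $X\subset OG(k,n+1)$ be any smooth complete intersection of multidegree $(d_1,\dots,d_c)$, with $c\ge1$ and $\dim X\ge3$. Then $X$ is rationally simply connected if and only if
$$n\ge k(d_1^2+\dots+d_c^2)+2k+2.$$
In that case $X$ is also strongly rationally simply connected.
\end{thm}

This is the orthogonal case of Theorem \ref{mainthm}. The corresponding condition is $k\sum d_j^2\le n$ for $Gr(k,n+1)$ and $k\sum d_j^2\le n-2k+2$ for the symplectic Grassmannian. In particular, every smooth hypersurface of dimension at least three in Findley's range is rationally simply connected, and DeLand's hypothesis on lines can be dropped. We also show that the scheme of lines is irreducible of the expected dimension in these ranges (Theorem \ref{irredlines}).

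The necessity of the inequality comes from the conditions on lines and very twisting surfaces. We do not claim that spaces of two-pointed curves fail to be rationally connected outside the range; compare \cite{fgp}. Also, our lower bound on the degree of the curves is not explicit, whereas Ghosh obtains all degrees $e\ge k+1$ in his range.

The very twisting surfaces of \cite{ghosh} are written down on one hypersurface and then deformed, so they reach only a general one. We instead prove a slope inequality for a vector bundle on the space of lines of an arbitrary smooth $X$, and convert it into a very twisting surface by the Grauert--M\"ulich method. For the spaces of curves we adapt the ruled surface arguments of \cite{djs,djhs} to a special family of chains of free lines.

Sections \ref{secog}--\ref{secirred} study lines. Sections \ref{secmaps} and \ref{secrss} contain the background on stable maps and the main statement. Section \ref{sectwist} decides when very twisting surfaces exist. Sections \ref{secchains} and \ref{seclarge} treat chains of lines and curves of large degree, and Section \ref{secproof} concludes.

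\section{Orthogonal and Other Grassmannians}\label{secog}

We work over $\mathbb C$, and $\PP(E)$ is the space of lines in $E$. A variety is \emph{rationally connected} if it is irreducible and birational to a smooth projective rationally connected variety. Smooth Fano varieties are rationally connected \cite[V.2.13]{kol}. So is an irreducible variety that dominates a rationally connected variety with rationally connected general fiber \cite[Corollary 1.3]{ghs}. We use both facts freely.

Let $V$ have dimension $n+1$. Let $Q$ be a bilinear form on $V$ that is non-degenerate symmetric (type O), zero (type A), or non-degenerate alternating (type S). Let $G_i$ be the variety of $i$-dimensional isotropic subspaces, and put $G=G_k$, where $k\ge1$. We fix the following ranges and constants.
$$
\begin{array}{c|c|c|c|c|c|c}
\text{type}&G&\text{range}&\rho&\varepsilon&\eta&n_G\\ \hline
\mathrm O&OG(k,n+1)&n\ge2k+2&n-2k+3&1&0&n-2k-1\\
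\mathrm A&Gr(k,n+1)&n+1\ge2k&n-k+2&0&1&n+1\\
\mathrm S&SG(k,n+1)&n+1\ge2k\ge4&n-2k+3&0&0&n-2k+3
\end{array}
$$
The Pl\"ucker class generates $\Pic(G_i)$ for $1\le i\le k$, and $G_0$ is a point.

\subsection{Lines in Grassmannians}
For $A\in G_{k-1}$, the space $E_A=A^\perp/A$ has dimension $\rho$. The points $W\in G$ containing $A$ form a subvariety $G_A\subset\PP(E_A)$. It is a smooth quadric in type O, and all of $\PP(E_A)$ otherwise.

Every line of $G$ has the form $\{W: A\subset W\subset B\}$, where $A\in G_{k-1}$ and $U=B/A$ is a plane in $E_A$ with $\PP(U)\subset G_A$. We use the letters $A,W,B,U,E_A$ also for the tautological bundles. Note that $c_1(E_A)=\eta\,c_1(A^*)$.

\section{Lines in Complete Intersections}\label{seclines}

Throughout, $X\subset G$ is a smooth complete intersection of dimension at least $3$. It is defined by forms $\Phi_1,\dots,\Phi_c$ of degrees $d_j\ge1$ in the Pl\"ucker coordinates, with $c\ge1$. By the Lefschetz theorem, $\OO(1)$ generates $\Pic(X)$. We write $F(X)$ for the scheme of lines and $F_p(X)$ for the scheme of lines through $p$.

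After a choice of basis of $A$, each $\Phi_j$ is a form of degree $d_j$ on $E_A$. In type O we add $\Phi_0(u)=Q(u,u)$, with $d_0=2$. Let $J$ be the resulting set of indices. Then the $\Phi_j$ with $j\in J$ define $X_A=X\cap G_A$ in $\PP(E_A)$. The schemes $X_A$ are the fibers of
$$P=\{(A,W): A\subset W,\ W\in X\}\longrightarrow G_{k-1}.$$
The variety $P$ is a $\PP^{k-1}$-bundle over $X$.

\begin{notn}
Put $\tau=\sum_{j=1}^cd_j$, $\sigma=\sum_{j=1}^cd_j^2$ and $\theta=(k-1)(\sigma-\eta)$. The corresponding sums over $J$ are $\bar c=c+\varepsilon$, $\bar\tau=\tau+2\varepsilon$ and $\bar\sigma=\sigma+4\varepsilon$. Define
\begin{align*}
\delta&=n_G-k\sigma=\rho-\bar\sigma-\theta,\\
r_0&=\rho-2-\bar\tau=\delta+\theta+(\bar\sigma-\bar\tau)-2,\\
\iota&=\rho-1-\tfrac12(\bar\sigma+\bar\tau)=\delta+\theta+\tfrac12(\bar\sigma-\bar\tau)-1,\\
\kappa&=\rho-2\bar\tau+\bar c=\delta+\theta+\textstyle\sum_{j\in J}(d_j-1)^2.
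\end{align*}
The \emph{linear case} is the case where $d_j=1$ for all $j\in J$. It never occurs in type O. In the \emph{non-linear case}, $\bar\sigma-\bar\tau$ is a positive even number.
\end{notn}

\begin{hyp}\label{hyp}
We have $\delta\ge1$, that is, $k\sum_{j=1}^c d_j^2<n_G$.
\end{hyp}

This assumption gives $r_0\ge1$ in the non-linear case. It gives $r_0\ge0$ in the linear case: if $\theta=0$, then either $k=1$ and $r_0=\dim X-1$, or we are in type A with $c=1$ and $\delta=n+1-k\ge2$.

For $u,w\in E_A$, consider the map to binary forms
$$\partial_{u,w}:E_A\longrightarrow\bigoplus_{j\in J}\mathbb C[s,t]_{d_j-1},\qquad z\longmapsto\big(d\Phi_j(su+tw)(z)\big)_{j\in J}.$$
A line $\PP\langle u,w\rangle\subset X_A$ is \emph{regular} if $\partial_{u,w}$ is surjective. By the normal bundle sequence, this means that $X_A$ is smooth of the expected dimension along the line and that the line is free in $X_A$. A regular line is also free in $X$.

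Let $F^\circ\subset F(X)$ be the open set of regular lines. It is smooth over $G_{k-1}$. On $F^\circ$ we have an exact sequence
\begin{equation}\label{defN}
0\longrightarrow\mc N\longrightarrow E_A/U\stackrel{\partial}{\longrightarrow}\mc R\longrightarrow0,\qquad
\mc R=(U^*)^{\oplus\varepsilon}\oplus\bigoplus_{j=1}^c\Sym^{d_j-1}U^*\otimes(\det A^*)^{d_j},
\end{equation}
which defines a vector bundle $\mc N$ of rank $r_0$.

For $(A,W)\in P$, let $Y_{A,W}\subset\PP(A^\perp/W)=\PP^{\rho-2}$ be the scheme of lines in $X_A$ through $W$. Let $u$ span $W/A$, and let $w$ vary in a complement of $u$. Then $Y_{A,W}$ is defined by the coefficients of the $\Phi_j(su+tw)$, which have degrees $1,\dots,d_j$ in $w$. Their Jacobian matrix is $\partial_{u,w}$. Hence the space of pointed regular lines is smooth over $P$. On this space, the relative tangent bundle of the evaluation map to $X$ fits into
\begin{equation}\label{Tev}
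0\longrightarrow\mc N\otimes(B/W)^*\longrightarrow T_{ev}\longrightarrow A^*\otimes(W/A)\longrightarrow0.
\end{equation}

\begin{lem}\label{generalfibers}
Under Assumption \ref{hyp} the following hold.
\begin{enumerate}
\item For general $A$, the scheme $X_A$ is a smooth Fano complete intersection of positive dimension.
\item For general $(A,W)\in P$, the scheme $Y=Y_{A,W}$ consists of regular lines. It is a smooth irreducible complete intersection of dimension $r_0$, with $-K_Y=\OO(\iota)$, $\iota>0$ and $\mc N|_Y=T_Y(-1)$.
\item $F^\circ$ is irreducible. For general $p$, the scheme $F_p(X)$ is smooth and rationally connected.
\end{enumerate}
\end{lem}
\begin{proof}
The scheme $X_A\subset\PP^{\rho-1}$ is defined by equations of total degree $\bar\tau\le\rho-2$. So (1) follows from generic smoothness of $P\to G_{k-1}$.

All lines through a general point of a smooth projective variety are free \cite[II.3.11]{kol}. Hence $Y$ consists of regular lines, and $F_p(X)$ is smooth. Every $Y_{A,W}$ is non-empty and connected, because $r_0\ge1$ or its equations are linear with $r_0\ge0$. This gives (2) and the irreducibility of $F^\circ$. Finally, the $Y_{A,W}$ with $W=p$ are the fibers of $F_p(X)\to\PP^{k-1}$. So $F_p(X)$ is connected, and it is rationally connected by (2).
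\end{proof}

The smoothness of $X$ controls the special fibers $X_A$ in the following way. Let $\Lambda_A\subset\PP(N^*_{X/G}|_{X_A})$ be the set of pairs $(W,[\lambda])$ such that $\lambda$ vanishes on $T_WG_A$. Its image in $X_A$ is the set where the $d\Phi_j$, $j\in J$, are dependent. Let $\Lambda\to G_{k-1}$ be the family of all $\Lambda_A$.

\begin{lem}\label{conormal}
We have $\dim\Lambda\le\dim G_{k-1}-1$. Hence the locus where $\dim\Lambda_A\ge i$ has codimension at least $i+1$ in $G_{k-1}$.
\end{lem}
\begin{proof}
Let $(A,W,[\lambda])\in\Lambda$, and pull $\lambda$ back to the variety of all isotropic flags $A\subset W$. It vanishes on the tangent space of the fiber $G_A$, so it comes from a non-zero covector $\xi\in T_A^*G_{k-1}$. This defines a morphism $\Lambda\to\PP(T^*G_{k-1})$. On $\Lambda_A$ it pulls $\OO(1)$ back to the bundle $\OO(1)$ of $\PP(N^*_{X/G})$, which is ample because $N_{X/G}$ is ample. So the morphism is finite.

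The pullback of $\xi$ to $P$ is zero. Let $\Lambda'$ be a component of $\Lambda$, with image $Z\subset G_{k-1}$. By generic smoothness, $\xi$ is conormal to $Z$ at a general point of $\Lambda'$. The projectivized conormal variety of $Z$ has dimension at most $\dim G_{k-1}-1$.
\end{proof}

\section{Irreducibility of the Space of Lines}\label{secirred}

Let $\widehat F$ be the scheme of triples $(A,u,w)$ with $u,w\in E_A$ and $\Phi_j(su+tw)\equiv0$ for all $j\in J$. Locally it is defined by $\bar\tau+\bar c$ equations. Let $\widehat Z\subset\widehat F$ be the locus where $\partial_{u,w}$ is not surjective. In the non-linear case $\widehat Z$ contains all dependent pairs $(u,w)$, so $\widehat F\setminus\widehat Z$ is the frame bundle of $U$ over $F^\circ$.

\begin{thm}\label{irredlines}
Under Assumption \ref{hyp}, $F(X)$ is irreducible of the expected dimension. In the non-linear case, $\widehat F$ is irreducible of dimension $\dim G_{k-1}+2\rho-\bar\tau-\bar c$, and $\widehat Z$ has codimension at least $\kappa$ in it.
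\end{thm}

The proof uses Birch's device of intersecting with a diagonal \cite{birch}. For related bounds on hypersurfaces in $\PP^n$, see \cite{br}.

\begin{proof}
Consider first the non-linear case. With the convention $\dim\emptyset=-1$, we claim that for every $A$
\begin{equation}\label{birch}
\dim\widehat Z_A\le(\rho-\bar c)+(\dim\Lambda_A+1)+(\bar\tau-\bar c).
\end{equation}
Let the affine cone $\widehat X_A\subset E_A$ have dimension $\rho-\bar c+\chi$.

Suppose $\chi>0$. Along a component of top dimension the Jacobian has corank at least $\chi$, so $\dim\Lambda_A\ge\rho-\bar c+2\chi-2$. Since $\widehat Z_A\subset\widehat X_A\times\widehat X_A$ and $\bar\tau-\bar c\ge1$, the claim follows.

Suppose $\chi=0$. A pair $(u,w)\in\widehat F_A$ lies in $\widehat Z_A$ exactly when there are non-zero functionals $\psi_j$ on $\mathbb C[s,t]_{d_j-1}$ such that the covectors
$$z\longmapsto\psi_j\big(d\Phi_j(su+tw)(z)\big),\qquad j\in J,$$
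are dependent. Up to scalars, $\psi=(\psi_j)$ varies in a space of dimension $\bar\tau-\bar c$. For fixed $\psi$ the condition defines a closed cone $Z_\psi\subset\widehat F_A$. Choose $(a,b)\ne(0,0)$ with $\psi_j((as+bt)^{d_j-1})\ne0$ for all $j$. The map $(u,w)\mapsto bu-aw$ sends $Z_\psi$ to $\widehat X_A$. Its fiber over $0$ consists of the pairs $(au_0,bu_0)$ with $u_0\in\widehat X_A$ and the $d\Phi_j(u_0)$ dependent. So this fiber has dimension at most $\dim\Lambda_A+1$. Every component of $Z_\psi$ contains the origin. Hence $\dim Z_\psi\le\rho-\bar c+\dim\Lambda_A+1$, which proves \eqref{birch}.

Lemma \ref{conormal} now gives $\dim\widehat Z\le\dim G_{k-1}+\rho+\bar\tau-2\bar c$. This is $\kappa$ less than the expected dimension of $\widehat F$. So $\widehat Z$ contains no component of $\widehat F$, and the assertions follow from the irreducibility of $F^\circ$.

In the linear case $\widehat Z_A$ is empty when $\chi=0$, and the estimate for $\chi>0$ is worse by one. Since $\kappa=r_0+2\ge2$, the non-regular lines again contain no component of $F(X)$.
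\end{proof}

\begin{cor}\label{pic}
Under Assumption \ref{hyp}, in the non-linear case with $\kappa\ge4$, the group $\Pic(F^\circ)$ is generated by $\det A^*$ and $\det U^*$.
\end{cor}
\begin{proof}
The scheme $\widehat F$ is a normal local complete intersection. Its generic fiber over $G_{k-1}$ is a complete intersection cone that is regular in codimension $3$. Such a cone is factorial \cite[XI, 3.14]{sga2}. The fiber over the generic point of a divisor is a complete intersection cone that is regular in codimension $2$, so it is normal and integral. Since $\widehat F\setminus\widehat Z$ is flat over $G_{k-1}$, it follows that $\Pic(G_{k-1})\to\Pic(\widehat F\setminus\widehat Z)$ is surjective. Finally, a line bundle on $F^\circ$ that is trivial on the frame bundle comes from a character of $GL_2$.
\end{proof}

\section{Moduli Space of Stable Maps}\label{secmaps}

Call a genus $0$ stable map to $X$ \emph{free} if the pullback of $T_X$ is globally generated. Free stable maps form a smooth open substack of $\mbar_{0,m}(X,e)$, on which evaluation at any one marked point is smooth. Maps with smooth domain are dense in it \cite[II.7.6]{kol}.

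Let $\mc L_0$, $\mc L_1$ and $\mc L_2$ be the spaces of free lines with zero, one and two distinct marked points. In the rest of this section we make Assumption \ref{hyp}. These three spaces are then irreducible, and $\mc L_1\to X$ has irreducible general fiber.

We use the following standard consequence of Stein factorization (see \cite[Section 3]{djs}).
\begin{itemize}
\item[$(*)$] Let $S'\to S\to T$ be morphisms with $S$ smooth and irreducible. If $S'\to T$ is dominant with irreducible general fiber, then so is $S\to T$.
\end{itemize}

The next lemma is a variant of \cite[Lemma 3.5]{djs}. Components are taken in the stack of unpointed free stable maps.

\begin{lem}\label{components}
\begin{enumerate}
\item The component of a free stable map $C$ with $j$ free lines attached depends only on $j$ and on the component of $C$. We denote it by $C+j\ell$. In particular, all trees of $e$ free lines lie in one component, which we call \emph{canonical}.
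\item If $C_2$ is canonical of degree $e$, then every free stable map $C_1\cup C_2$ lies in $C_1+e\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
The universal curve over a component is irreducible and smooth over $X$. Its fiber product over $X$ with $\mc L_1$ is therefore irreducible. This gives (1) by induction.

Chains of $e$ free lines, marked on the first line, form a family with irreducible general fiber over $X$. By $(*)$, so does the universal curve over the canonical component. Its fiber product with the universal curve over the component of $C_1$ is thus irreducible. It contains points where $C_2$ is a chain of lines, which gives (2).
\end{proof}

Let $M_{m,e}\subset\mbar_{0,m}(X,e)$ be the irreducible component dominating the canonical one. Let $H_e$ be the irreducible variety of free morphisms $\PP^1\to X$ in the canonical component. Let $H_{m,e}$ be the variety of pairs $(f,t)$, where $f\in H_e$ and $t$ is an $m$-tuple of distinct points of $\PP^1$. It dominates $M_{m,e}$.

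To avoid automorphisms we use graphs. Let $\Gamma_{m,e}\subset\mbar_{0,m}(\PP^1\times X,(1,e))$ be the locus of free stable maps without automorphisms. It is a smooth quasi-projective scheme, and it contains $H_{m,e}$ as an open subset.

\section{Rationally Simply Connected}\label{secrss}

We use \cite[Definitions 6.5 and 6.13]{ghosh}, which derive from \cite{hs,djs,djhs}.

\begin{defn}
A non-constant free morphism $f:\PP^1\to X$ is \emph{very twistable} if it has a lift $s:\PP^1\to\mc L_1$ with two properties. The bundle $s^*T_{ev}$ is ample, and the marked section of the ruled surface defined by $s$ has non-negative self-intersection. That surface is called \emph{very twisting}.
\end{defn}

The normal bundle of the marked section is $(W/A)^*\otimes(B/W)$.

\begin{defn}\label{rss}
The variety $X$ is \emph{rationally simply connected} if the following hold.
\begin{enumerate}
\item $F_p(X)$ is smooth, irreducible and rationally connected for general $p$.
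\item For all large $e$, some irreducible component of $\mbar_{0,2}(X,e)$ dominates $X^2$ with rationally connected general fiber.
\item $X$ contains a very twistable curve.
\end{enumerate}
It is \emph{strongly} rationally simply connected if, in addition, the analogue of (2) holds for every number $m\ge2$ of marked points.
\end{defn}

\begin{thm}\label{mainthm}
Let $G$ be as in Section \ref{secog}. Let $X\subset G$ be any smooth complete intersection of multidegree $(d_1,\dots,d_c)$, with $c\ge1$ and $\dim X\ge3$. Then $X$ is rationally simply connected if and only if $k\sum d_j^2<n_G$.

In that case there is a constant $C$ such that, for all $m\ge0$ and $e\ge C(m+1)$, the map $M_{m,e}\to X^m$ is dominant with rationally connected general fiber.
\end{thm}

\section{Twistable Curves}\label{sectwist}

We make Assumption \ref{hyp} until Subsection \ref{subsecnec}.

\subsection{From Slopes to Rational Curves}

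\begin{lem}\label{criterion}
Let $\varphi:\PP^1\to F^\circ$ be a non-constant free curve with $\varphi^*U=\OO(-x)\oplus\OO(-y)$ and $x\ge y$. Suppose that each of $\varphi^*\mc N(y)$ and $\varphi^*A^*(-x)$ is ample or zero. Then $X$ contains a very twistable curve.
\end{lem}
\begin{proof}
Mark the section $W/A=\OO(-x)$, and let $s$ be the resulting map to $\mc L_1$. The section has self-intersection $x-y\ge0$, and $s^*T_{ev}$ is ample by \eqref{Tev}. The bundle $s^*T_{\mc L_1}$ is an extension of $\varphi^*T_{F^\circ}$ by $\OO(x-y)$. So it is globally generated, and so is its quotient $s^*ev^*T_X$. Finally, $2\deg W^*\ge\deg A^*+\deg B^*>0$, so $ev\circ s$ is not constant.
\end{proof}

Let $Z$ be a smooth irreducible quasi-projective variety, and let $\gamma$ be a non-zero sum of non-constant free rational curves on $Z$. For a coherent sheaf $\mc Q$, put $\deg_\gamma\mc Q=\det\mc Q\cdot\gamma$. For a vector bundle $\mc E$, let $\mu_\gamma(\mc E)$ be the infimum of $\deg_\gamma\mc Q/\rk\mc Q$ over the non-zero torsion-free quotients $\mc Q$ of $\mc E$.

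The next lemma combines Koll\'ar's gluing of conjugate curves \cite{kollocal} with the Grauert--M\"ulich theorem in the form given by Patel, Riedl and Tseng \cite[Proposition 3.1]{prt}. We include the proof because $Z$ is not projective.

\begin{lem}\label{gm}
Let finitely many vector bundles $\mc E$ on $Z$ be given. For infinitely many $q>0$ there is a free curve $\varphi:\PP^1\to Z$, numerically equivalent to $q\gamma$, such that every summand of each $\varphi^*\mc E$ has degree at least $q\mu_\gamma(\mc E)-\rk\mc E$.
\end{lem}
\begin{proof}
Let $K=\mathbb C(Z)$, and let $z\in Z(K)$ be the generic point. Over some finite extension $K'/K$, each curve of $\gamma$ has a free deformation through $z$. Take the graph of the constant map $\PP^1_K\to z$ and mark it at $0$. Attach $j$ copies of each deformed curve, at distinct closed points of $\PP^1_K\setminus\{0\}$ with residue field $K'$.

This is a free stable map to $\PP^1\times Z$ over $K$. Its class in $Z$ is $q\gamma$, where $q=j[K':K]$. It gives a rational section of the evaluation map on a component of the space of free stable maps. By $(*)$, we obtain a component $H$ of the space of free morphisms of class $q\gamma$ such that $\pi:H\times\PP^1\to Z$ has irreducible general fiber.

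Shrink $H$ so that the splitting type $a_1\ge\dots\ge a_r$ of $\varphi^*\mc E$ is constant. Let $i$ be the largest index with $a_i\ge a_{i+1}+2$, or $0$ if there is none. The first $i$ summands form a subbundle $\mc F\subset\pi^*\mc E$. On $\{\varphi\}\times\PP^1$, the bundle $T_\pi$ is an extension of $\OO(2)$ by the kernel of $H^0(\varphi^*T_Z)\otimes\OO\to\varphi^*T_Z$, and this kernel is a sum of copies of $\OO(-1)$. All summands of $\mc F^*\otimes(\pi^*\mc E/\mc F)$ have degree at most $-2$. So the derivative $T_\pi\to\mc F^*\otimes(\pi^*\mc E/\mc F)$ of $\mc F$ along the fibers vanishes.

Hence $\mc F$ is generically the pullback of a saturated subsheaf $\mc E'\subset\mc E$. A general $\varphi$ avoids the locus where $\mc E/\mc E'$ is not locally free \cite[II.3.7]{kol}, so $\varphi^*(\mc E/\mc E')=\bigoplus_{h>i}\OO(a_h)$. These $a_h$ have average at least $q\mu_\gamma(\mc E)$, and consecutive ones differ by at most $1$.
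\end{proof}

\subsection{A Vanishing Lemma}
We bound degrees of quotients by resolving exterior powers, as in \cite{bs}, while keeping track of a second grading. Let $\mathbb G_m$ act on $\PP^R\times\mathbb A^S$ by scaling $\mathbb A^S$; we allow $S=0$. Let $\OO(g,\omega)$ be the equivariant line bundle whose invariant sections are the forms of bidegree $(g,\omega)$.

\begin{lem}\label{vanishing}
Let $Z\subset\PP^R\times\mathbb A^S$ be a complete intersection of bihomogeneous equations, and let $Z^\circ$ be an invariant open subset. Let $\mc K$ be the kernel of an equivariant surjection $\OO^{\oplus a}\to\mc B=\bigoplus\OO(g_i,\omega_i)$ on $Z^\circ$, with all $\omega_i\ge0$. Let $r\ge1$ and $\omega\ge0$, and assume:
\begin{enumerate}
\item $Z\setminus Z^\circ$ is empty or has codimension at least $r+2$ in $Z$;
\item every set of defining equations whose second degrees sum to at most $\omega$ has fewer than $R-r$ elements.
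\end{enumerate}
Then for $g<0$ the bundle $\bigwedge^r\mc K^*\otimes\OO(g,\omega)$ has no non-zero invariant section.
\end{lem}
\begin{proof}
We take invariants of all cohomology groups. The bundle $\bigwedge^r\mc K^*$ has a resolution with terms $\Sym^i\mc B^*\otimes\bigwedge^{r-i}\OO^{\oplus a}$, for $0\le i\le r$. So it suffices to show that $H^0(Z^\circ,\OO(g,\omega))=0$, and that $H^i(Z^\circ,\OO(g',\omega'))=0$ for $1\le i\le r$, all $g'$ and all $\omega'\le\omega$.

Since $Z$ is Cohen--Macaulay, (1) allows us to replace $Z^\circ$ by $Z$. By the Koszul resolution, it then suffices that $H^{i+j}(\PP^R\times\mathbb A^S,\OO(g'',\omega''))=0$ whenever $(g'',\omega'')$ is obtained by subtracting the bidegrees of $j$ of the equations. This group is $H^{i+j}(\PP^R,\OO(g''))\otimes\Sym^{\omega''}\mathbb C^S$. It vanishes if $\omega''<0$. Otherwise $i+j<R$ by (2), so it vanishes unless $i=j=0$. In that last case it vanishes because $g<0$.
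\end{proof}

A torsion-free quotient $\mc Q$ of rank $r$ of a bundle $\mc E$ gives a non-zero section of $\bigwedge^r\mc E^*\otimes\det\mc Q$. This section stays non-zero on any subvariety through a general point. That is how the lemma will be applied.

\subsection{Two Covering Families of Curves}
In this subsection we are in the non-linear case. We construct two irreducible families of rational curves that cover $F^\circ$. Their general members $\alpha$ and $\beta$ are free by generic smoothness.

\emph{The curves $\alpha$.} Let $Y=Y_{A,W}$ be general. If $\bar\sigma-\bar\tau=2$, then $Y$ is a smooth quadric of positive dimension, and we take a smooth plane section. Otherwise $\dim Y\ge3$ and $\iota\ge2$. Then $Y$ is covered by lines, and we take a double cover of such a line. In both cases, on $\alpha$,
$$A\text{ is trivial},\qquad U=\OO\oplus\OO(-2),\qquad\deg_\alpha\mc N=2-\bar\sigma+\bar\tau.$$

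\emph{The curves $\beta$.} For $k=1$ we put $\beta=0$. Let $k\ge2$. Consider the triples $(A',W',[v])$, where $A'\subset W'$ is a line of $G_{k-1}$ and $v\in W'^\perp/A'$ is an isotropic vector outside $W'/A'$. Here $\dim A'=k-2$ and $\dim W'=k$. Such a triple gives the line of $G$ with $A=A'+v$ and $B=W'+v$. The map from triples to lines is smooth and surjective with irreducible fibers: one chooses a hyperplane $A'\subset A$ and a complement to $A/A'$ in $B/A'$.

Fix a general pair $(A',W')$ and a basis $u,w$ of $W'/A'$. Let $\Xi\subset\PP(W'^\perp/A')=\PP^{\rho+\eta-1}$ be defined by $Q(v,v)=0$ and by the coefficients of the binary forms $\Phi_j(A',v,su+tw)$, $1\le j\le c$. These equations have total degree $2\varepsilon+\sigma+\tau$.

The set $\Xi$ is disjoint from $\PP(W'/A')$. In types O and A this holds because $W'\notin X$, and in type S because $W'\cap W'^\perp=A'$. So $\Xi$ is the set of triples over $(A',W')$ whose line lies in $X$.

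The lines in $\Xi$ through a given point are cut out in $\PP^{\rho+\eta-2}$ by $2\varepsilon+\sigma+\tau$ equations. So each component of that family has dimension at least
$$\lambda=\rho+\eta-2-(2\varepsilon+\sigma+\tau)=r_0-(\sigma-\eta)\ge\bar\sigma-\bar\tau-1\ge1.$$
This count also shows that $\Xi$ and these families are non-empty. By Theorem \ref{irredlines}, the points of $\Xi$ that give non-regular lines form a set of dimension at most
$$(\rho+\eta-1-\varepsilon-\tau-c)-\kappa=\bar\tau-2c+\eta-1.$$
This is smaller than $\lambda$, because $\bar\sigma-2\bar\tau+2c=\sum_{j=1}^c((d_j-1)^2+1)>\eta$. So in each component, a general line through a general point of $\Xi$ maps into $F^\circ$. We take $\beta$ in one component of the total family of such lines that covers the space of triples. On $\beta$,
$$A=(A'\otimes\OO)\oplus\OO(-1),\qquad U\text{ is trivial},\qquad\deg_\beta\mc N=-(\sigma-\eta).$$

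\begin{prop}\label{slope}
Let $\mc Q$ be a torsion-free quotient of $\mc N$ of rank $r\ge1$. Put $\omega=\deg_\alpha\mc Q$ and $g=\deg_\beta\mc Q$. Then $g\ge-\sigma-1$ and
$$r+\omega+(k-1)g\ge1.$$
\end{prop}
\begin{proof}
For $\mc Q=\mc N$ the left side equals $\delta$. So assume $r<r_0$, and let $\mc N'$ be the kernel of $\mc N\to\mc Q$.

\emph{Step 1: $\omega\ge0$.} If $Y$ is a quadric, then $T_Y(-1)$ is trivial on a smooth plane section, and the claim follows. Otherwise $\Pic(Y)=\mathbb Z$, so $\det\mc Q|_Y=\OO(\omega/2)$. The bundle $T_Y(-1)$ is a quotient of the kernel of the Jacobian matrix of $Y$. Since $r<\dim Y$, Lemma \ref{vanishing} with $S=0$ gives the claim. This proves the proposition for $k=1$, so let $k\ge2$.

\emph{Step 2: $g\ge-(\sigma-\eta)-1$, and equality forces $r<\sigma-\eta$.} Let $\mc V\subset V\otimes\OO$ be the inverse image of $\mc N'\subset V/B$. Since $\deg_\beta B=-1$, we have
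$$0\ge\deg_\beta\mc V=-(\sigma-\eta)-g-1.$$
Suppose that equality holds. Then the Pl\"ucker coordinates of $\mc V$ are constant along $\beta$. Let $L\subset V$ be the fiber of $\mc V$ at a general point $v\in\Xi$. Then $\PP(L/A')$ contains the lines $\beta$ through $v$. These sweep out a closed subset of $\Xi$ of dimension at least $\lambda+1$, which is disjoint from the line $\PP(W'/A')\subset\PP(L/A')$. Since $\dim\PP(L/A')=r_0-r+2$, we get $r_0-r\ge\lambda+1$. This says that $r<\sigma-\eta$.

Now suppose that $r+\omega+(k-1)g\le0$. Then $g<0$ by Step 1. If $g\ge-(\sigma-\eta)$, then $r+\omega\le\theta$. Otherwise $r<\sigma-\eta$ and $r+\omega\le\theta+k-1$. So in all cases $r\le\theta\le\kappa-2$, and
\begin{equation}\label{dichotomy}
r+\omega\le\theta+2,\qquad\text{or else}\qquad k\ge4\ \text{ and }\ r<\sigma-\eta.
\end{equation}

\emph{Step 3: a contradiction when $\kappa\ge4$.} Corollary \ref{pic} gives $\det\mc Q=(\det A^*)^g\otimes(\det U^*)^{\omega/2}$. Fix a general $A'\in G_{k-2}$ and put $V'=A'^\perp/A'$. Then $\PP(V')=\PP^R$ with $R=\rho+1-\eta\ge\rho$.

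Let $Z\subset\PP(V')\times V'^2$ be the scheme of triples $([v],u,w)$ such that $A=A'+v$ is isotropic, $u,w\in v^\perp$, and the images of $u,w$ give a point of $\widehat F_A$. It is an affine bundle over the part of $\widehat F$ where $A\supset A'$. Apply Theorem \ref{irredlines} and Kleiman's transversality theorem on $G_{k-1}$. They show that $Z$ is a complete intersection, and that the complement of the inverse image $Z^\circ$ of $F^\circ$ has codimension at least $\kappa\ge r+2$.

On $Z^\circ$, let $\mc K$ be the kernel of the map on $V'\otimes\OO$ that sends $z$ to $\partial_{u,w}(z)$ and, in types O and S, also to $Q(v,z)$. Here the $\Phi_j(A',v,\cdot)$ are regarded as forms on $V'$. This is a surjection onto a sum of line bundles as in Lemma \ref{vanishing}, and $\mc N$ is a quotient of $\mc K$. The bundle $\det\mc Q$ pulls back to $\OO(g,\omega)$. So $\bigwedge^r\mc K^*\otimes\OO(g,\omega)$ has a non-zero invariant section.

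It remains to check condition (2) of Lemma \ref{vanishing}. Every equation of $Z$ other than $Q(v,v)$ has positive degree in $(u,w)$. So a set of equations as in (2) has at most $\omega+1$ elements. In the first case of \eqref{dichotomy} this suffices, because
$$r+\omega+1\le\theta+3<\theta+\bar\sigma<\rho.$$
In the second case we use that $Z$ has at most $\bar\tau+\bar c+3$ equations in all. Since $\bar\tau\le\bar\sigma-2$ and $\bar c\le\sigma-\eta+1$,
$$r+\bar\tau+\bar c+3\le\bar\sigma+2(\sigma-\eta)+1\le\bar\sigma+\theta<\rho.$$
In both cases Lemma \ref{vanishing} gives a contradiction.

\emph{Step 4: a contradiction when $\kappa\le3$.} Here $\delta=\theta=1$, so $X$ is a hyperplane section of $OG(2,9)$, with $r_0=2$ and $r=1$. The two linear equations of $\Xi$ cut out a complement to $W'$ in $W'^\perp$. So $\Xi$ is a smooth quadric threefold, with $B^\perp/B=T_\Xi(-1)$. At most finitely many of its points give non-regular lines. Since $H^0(T_\Xi(-1))=0$, the line bundle $\mc N'\subset B^\perp/B$ has negative degree on $\beta$. Hence $g=-1-\deg_\beta\mc N'\ge0$, a contradiction.
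\end{proof}

\subsection{Existence of Very Twistable Curves}

\begin{prop}\label{existence}
Under Assumption \ref{hyp}, $X$ contains a very twistable curve.
\end{prop}
\begin{proof}
\emph{The non-linear case.} Put $\nu=\sigma+2$ and $\gamma=\nu\alpha+((k-1)\nu+1)\beta$. For a quotient $\mc Q$ of $\mc N$, Proposition \ref{slope} gives
$$\deg_\gamma\mc Q+\nu r=\nu\big(r+\omega+(k-1)g\big)+g\ge1.$$

A subsheaf of rank one of $U$ has degree at most $0$ on $\beta$. It has degree at most $-2$ on $\alpha$, because the trivial summand of $U$ there is $W/A$, a general point of the line. Likewise, a non-zero subsheaf of $A$ has degree at most $0$ on $\alpha$. It has degree at most $-1$ on $\beta$, because $A'$ is a general hyperplane of $A$. Omitting $A$ when $k=1$, we conclude that
$$\mu_\gamma(\mc N)\ge-\nu+\frac1{r_0},\qquad\mu_\gamma(U^*)\ge\nu=\tfrac12\deg_\gamma U^*,\qquad\mu_\gamma(A^*)\ge\nu+\frac1{k-1}.$$

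Apply Lemma \ref{gm} on $F^\circ$. We get $\varphi^*U=\OO(-x)\oplus\OO(-y)$ with $q\nu-2\le y\le x\le q\nu+2$. The summands of $\varphi^*\mc N(y)$ have degree at least $q/r_0-r_0-2$. Those of $\varphi^*A^*(-x)$ have degree at least $q/(k-1)-k-1$. For large $q$, Lemma \ref{criterion} applies.

\emph{The linear case.} Let $G^\circ\subset G_{k-1}$ be the open set where $\Phi_1,\dots,\Phi_c$ are independent on $E_A$. Let $\mc E\subset E_A$ be their common kernel, of rank $\rho-c\ge2$. Then $F^\circ=Gr(2,\mc E)$ and $\mc N=\mc E/U$. Outside $G^\circ$ we have $\dim\Lambda_A\ge\rho-c$. So by Lemma \ref{conormal} the complement of $G^\circ$ has codimension at least $\rho-c+1$.

We claim that there are an integer $z$ and a free or constant curve in $G^\circ$ on which $\mc E(z)$ is ample and $A^*(-z)$ is ample or zero. For $k=1$, take the constant curve and $z=1$.

For $k\ge2$, let $\gamma$ be a general line in $\PP(V')\subset G_{k-1}$, where $V'=A'^\perp/A'$ and $A'\in G_{k-2}$ is general. On $\PP(V')\cap G^\circ$, the bundle $\mc E$ is a quotient of the kernel of a surjection $V'\otimes\OO\to\OO(1)^{\oplus(c+1-\eta)}$. By Lemma \ref{vanishing} with $S=0$, every torsion-free quotient of $\mc E$ of rank less than $\rho-c$ has non-negative degree. Since $\deg_\gamma\mc E=\eta-c$ and $\delta>0$,
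$$\mu_\gamma(\mc E)\ge-\frac{c-\eta}{\rho-c}>-\frac1{k-1}.$$
As before, $\mu_\gamma(A^*)\ge1/(k-1)$. Lemma \ref{gm} with large $q$ proves the claim.

If $\rk\mc E\ge3$, two general sections of $\mc E(z)$ span a subbundle $U=\OO(-z)^{\oplus2}$ of $\mc E$. If $\rk\mc E=2$, take $U=\mc E$, so that $y\le x<z$. In both cases $U^*\otimes\mc E/U$ is ample or zero. So the resulting curve in $F^\circ$ is free, and it satisfies Lemma \ref{criterion}.
\end{proof}

\subsection{Necessity of the Inequality}\label{subsecnec}

\begin{prop}\label{necessity}
If $X$ satisfies (1) and (3) of Definition \ref{rss}, then $\delta\ge1$.
\end{prop}
\begin{proof}
Suppose $\delta\le0$. Then $\sigma-\eta\ge1$, since $\sigma=\eta=1$ gives $\delta=n+1-k>0$. By (1), $\mc L_1$ is irreducible. Also $\dim F_p(X)>0$ for general $p$. Otherwise $\mc L_1\to X$ would be an open immersion, and a divisor of $\mc L_0$ would give a non-zero effective divisor of $X$ missing a general line.

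For $p\in X$, the scheme $F_p(X)$ is cut out in $F_p(G)$ by a section of $(B/W)^*$ tensored with the last $c$ summands of $\mc R$. This section is transverse at free lines. Thus \eqref{defN} and \eqref{Tev} compute $c_1(T_{ev})$ on all of $\mc L_1$. The bundle just mentioned has rank $\tau$, and it is filtered by positive powers of the ample line bundle $(B/W)^*\otimes(W/A)$. So $F_p(X)$ meets every closed subvariety of $F_p(G)$ of dimension at least $\tau$.

For a curve $s:\PP^1\to\mc L_1$, let $a,x,y$ be the degrees of $A^*$, $(W/A)^*$ and $(B/W)^*$. Then $a\ge0$, and $h=a+x\ge0$ is the degree of $ev\circ s$. The degree of $s^*T_{ev}$ is
$$D=a-(k-1)x+r_0y+\big(1-\tfrac12(\bar\sigma-\bar\tau)\big)(x+y)-(\sigma-\eta)a.$$
Put $b=\frac12(\sigma+\tau)$, so that $\tau\le b\le\sigma$ and $\iota=\rho-1-3\varepsilon-b$. Put $\iota'=k-1+\varepsilon+\eta-b$. Rearranging gives
\begin{align}
D&=\delta x-\iota(x-y)-(\sigma-\eta-1)\big(a-(k-1)x\big),\label{D1}\\
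D&=\iota y-\iota'x-(\sigma-\eta-1)h.\label{D2}
\end{align}
A non-constant free rational curve in $F_p(X)$ has $D>0$, $h=0$ and $x\le0\le y$. Hence $\iota>0$ or $\iota'>0$.

Now let $s$ define a very twisting surface, so that $D>0$ and $x\ge y$. The curve $s$ is free in $\mc L_1$, so we may assume that it passes through a general point.

Suppose $\iota>0$. Then $r_0\ge0$, so $F_p(X)\to\PP^{k-1}$ is surjective. Thus $s^*T_{ev}\to A^*\otimes(W/A)$ is generically surjective, and $a-(k-1)x\ge0$. Now \eqref{D1} forces $x<0$, and \eqref{D2} gives $0<D\le(\iota-\iota')x$. So in every case
\begin{equation}\label{remaining}
\iota'>0,\qquad\iota'>\iota,\qquad\text{and either }\iota\le0\text{ or }x<0.
\end{equation}
This is impossible in type A, where $\iota-\iota'=n+1-2k\ge0$.

In types O and S we get $\tau\le b\le k-1$. We claim that $x+y\ge0$.

In type O, the lines through $p$ with a given $B$ form a $\PP^{k-1}$. So $F_p(X)$ surjects onto the quadric that parametrizes $B$. The tangent bundle $(B/W)^*\otimes B^\perp/B$ of this quadric therefore has non-negative degree on $s$. That degree is $(n-2k-1)y$, so $x\ge y\ge0$.

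In type S, take a Lagrangian Grassmannian $SG(k,2k)\subset G$ through $p$. Its lines through $p$ form a $\PP^{k-1}$, and $Q|_U\ne0$ for each of them. One of them lies in $X$. So $Q$ is a non-zero section of $\det U^*$ on $\mc L_1$, and $x+y\ge0$.

Thus $|y|\le x\le h$, and \eqref{remaining} gives $\iota\le0$. Also $-\iota\le\sigma-1$, because $\rho-1-3\varepsilon\ge1$. Then \eqref{D2} gives $D\le(\sigma-1)x-\iota'x-(\sigma-1)h\le0$, a contradiction.
\end{proof}

\section{Chains of Rational Lines}\label{secchains}

In this section and the next we make Assumption \ref{hyp}. On a special $X$, the chains of $k+1$ lines used in \cite{ghosh} may contain non-free lines. We use longer chains, built inside general varieties $X_A$. The first lemma is a computation from \cite{djs}.

\begin{lem}\label{twolines}
The variety of chains of two regular lines in a common $X_A$, with a marked point on each line, is irreducible. It dominates the variety of triples $(A,W,\widetilde W)$ with $A$ general and $W,\widetilde W\in X_A$. The general fiber is rationally connected.
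\end{lem}
\begin{proof}
Irreducibility follows from Lemma \ref{generalfibers}. In the linear case the node of the chain is any general point of $X_A$.

Otherwise let $u,\tilde u\in E_A$ represent two general points of $X_A$. The line joining them is not in $X_A$, and all lines in $X_A$ through either one are regular. So the fiber is the scheme of $[z]\in\PP(E_A)$ with $\Phi_j(su+tz)\equiv\Phi_j(s\tilde u+tz)\equiv0$. It is defined by $2\bar\tau-\bar c\le\rho-2$ equations of total degree $\bar\sigma<\rho$, so it is non-empty and connected. By generic smoothness it is smooth, of dimension $2(r_0+1)-\dim X_A=\rho-1-(2\bar\tau-\bar c)$. Hence it is a Fano complete intersection.
\end{proof}

Let $k\ge2$. Call $A,\widetilde A\in G_{k-1}$ \emph{adjacent} if $A'=A\cap\widetilde A$ has dimension $k-2$ and, in types O and S, the sum $A+\widetilde A$ is not isotropic. Let $P^\circ\subset P$ be the smooth locus of $P\to G_{k-1}$. A \emph{bridge} between $A$ and $\widetilde A$ is an $A''\in G_{k-1}$ that contains $A'$, differs from $A$ and $\widetilde A$, and satisfies $(A'',W),(A'',\widetilde W)\in P^\circ$. Here $W=A+A''$ and $\widetilde W=\widetilde A+A''$.

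\begin{lem}\label{bridges}
The variety $T$ of adjacent pairs with a bridge is irreducible. Each of the pairs $(A,W)$, $(A'',W)$, $(A'',\widetilde W)$, $(\widetilde A,\widetilde W)$ defines a dominant map $T\to P$. The bridges between a general adjacent pair form a non-empty rationally connected variety.
\end{lem}
\begin{proof}
A point of $T$ is obtained from $(A'',W,\widetilde W)\in P^\circ\times_{G_{k-1}}P^\circ$ by choosing a hyperplane $A'\subset A''$ and points of $\PP(W/A')$ and $\PP(\widetilde W/A')$, subject to open conditions. So $T$ is smooth, and the first two statements hold once $T$ is non-empty.

Fix a general adjacent pair. Let $Z\subset\PP((A+\widetilde A)^\perp/A')=\PP^{\rho+\eta-1}$ be defined by
$$Q(u,u)=0,\qquad\Phi_j(A,u)=\Phi_j(\widetilde A,u)=0\quad(1\le j\le c).$$
No point of $Z$ lies in $\PP((A+\widetilde A)/A')$. In type A this holds because $A+\widetilde A\notin X$, and in the other types because $A+\widetilde A$ has radical $A'$. So the bridges $A''=A'+u$ form an open subscheme $Z^\circ\subset Z$. By generic smoothness, $Z^\circ$ is smooth of the expected dimension, or empty.

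We show that $Z\setminus Z^\circ$ is finite. By Lemma \ref{conormal}, $\dim(P\setminus P^\circ)\le\dim G_{k-1}-1$. Consider the triples $(A,A'',W)$, where $(A'',W)\in P\setminus P^\circ$ and $A\ne A''$ is a hyperplane of $W$. They form a set of dimension at most $\dim G_{k-1}+k-2$, which is the dimension of the variety of flags $A'\subset A$. So a general flag has only finitely many such $A''$. The same holds for $\widetilde A$.

In the non-linear case, the equations of $Z$ have total degree $2\tau+2\varepsilon\le\bar\sigma+\sigma-2\le\rho+\eta-3$. So a general hyperplane section of $Z$ is a smooth Fano complete intersection of positive dimension. Hence $Z$ is irreducible. It is rationally connected because two general points lie on such a section.

In the linear case, $Z$ is a linear space of dimension at least $\rho+\eta-1-2c\ge0$. It remains to see that $Z^\circ\ne\emptyset$ when this number is $0$. Since $\rho$ is even in type S, we are then in type A, with $\rho=2c$ and $c\ge2$. If $X_{A''}=G_{A''}$, then $\dim\Lambda_{A''}=\rho+c-2$. Such $A''$ therefore form a locus of codimension greater than $\rho=\dim\PP(V/A')$, and none of them contains a general $A'$. So for each of the finitely many bad $A''$ attached to $A'\subset A$, a general $\widetilde A$ has $\widetilde A+A''\notin X$. By symmetry, $Z=Z^\circ$.
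\end{proof}

\begin{prop}\label{chains}
There are an integer $l$ and an irreducible family $\mc C$ of chains $(p_0,\ell_1,p_1,\dots,\ell_l,p_l)$ of free lines with the following properties. Each $(p_{i-1},\ell_i,p_i)$ defines a dominant map $\mc C\to\mc L_2$. The map $(p_0,p_l):\mc C\to X^2$ is dominant with rationally connected general fiber.
\end{prop}
\begin{proof}
For $k=1$ this is Lemma \ref{twolines}. Let $k\ge2$. Take two general points of $G_{k-1}$ with bases $(e_i)$ and $(e_i')$, dual to each other in types O and S. Put
$$A_i^0=\langle e'_1,\dots,e'_i,e_{i+1},\dots,e_{k-1}\rangle,\qquad0\le i\le k-1.$$
Consecutive members of this sequence are adjacent. Let $I$ be the identity component of the isometry group of $(V,Q)$. By Witt's theorem and linear algebra, $I$ is transitive on adjacent pairs, and the orbit of $(A^0_0,A^0_{k-1})$ is dense in $G_{k-1}^2$ with connected stabilizer.

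Given general $W,W^*\in X$, make the following general choices in turn.
\begin{enumerate}
\item Choose hyperplanes $A_0\subset W$ and $A_{k-1}\subset W^*$.
\item Choose an element of $I$ taking $(A_0^0,A_{k-1}^0)$ to $(A_0,A_{k-1})$. Let $A_i$ be the image of $A_i^0$.
\item Choose a bridge between $A_{i-1}$ and $A_i$ for each $i$. Call the two associated points $W_i$ and $\widetilde W_i$.
\item Any two consecutive members of $W,W_1,\widetilde W_1,\dots,W_{k-1},\widetilde W_{k-1},W^*$ lie in a common $X_A$, where $A$ is one of the $A_i$ or one of the bridges. Insert between them a general point of that $X_A$.
\item Join each two consecutive points by a chain of two lines in the corresponding $X_A$.
\end{enumerate}
In (4), each of the two points gives a general point of $P$ together with $A$, by Lemma \ref{bridges}. So the triples that occur in (5) are general, and Lemma \ref{twolines} applies to them. Every choice is made in a rationally connected variety. The resulting tower $\mc C\to X^2$ has the required properties.
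\end{proof}

We shrink $\mc C$ so that its maps to $\mc L_2$ and to $X^2$ are smooth, and so that all non-empty fibers of $\mc C\to X^2$ are rationally connected.

\section{Rational Curves of Large Degree}\label{seclarge}

This section follows the methods of \cite{djhs} for unpointed curves and of \cite{djs} for marked points. Those papers use the full space of chains, so we give the proofs for the family $\mc C$.

Call two points of a smooth quasi-projective scheme $S$ \emph{linked} if a chain of rational curves joins them in a fixed smooth projective compactification. If $T$ is rationally connected, then all points in the image of a morphism $T\to S$ are linked. The very general fibers of the maximal rationally connected (MRC) fibration of a component are linkage classes \cite[IV.5]{kol}. In particular, a component is rationally connected if two very general points of it are linked.

A \emph{scroll} is the ruled surface $\pi:\Sigma\to\PP^1$, with $\Sigma\subset\PP^1\times X$, given by a morphism $\PP^1\to F(X)$. We write $\ell_t$ for its fibers and $\ell$ for their class. Its sections are graphs of maps $\PP^1\to X$. If two sections $D,D'$ have degrees $e,e'$ in $X$, then $D\sim D'+(e-e')\ell$. The reduced members of $|D+j\ell|$ that are free as stable maps form an open subset $|D+j\ell|^\circ$, which maps to $\Gamma_{0,e+j}$.

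A \emph{comb on $f$} is the graph of a free or constant map $f$, with free lines attached over distinct points of $\PP^1$. Suppose that $f$ passes through a general point of $X$. By Lemma \ref{generalfibers}, the combs on $f$ of a given degree then form a rationally connected variety, so they are all linked.

\begin{lem}\label{link}
Let $f,f':\PP^1\to X$ be morphisms such that $(f(0),f'(0))$ is a very general point of $X^2$. For all large $e$, the combs of degree $e$ on $f$ and on $f'$ are linked in $\Gamma_{0,e}$.
\end{lem}
\begin{proof}
Pull back a smooth projective model of $\mc C\to X^2$ along $(f,f')$. By \cite[Theorem 1.1]{ghs} and \cite[IV.6.10]{kol}, there is a section through any given point of the fiber over $0$. Choose a very general point of that fiber.

We obtain maps $f=f_0,f_1,\dots,f_l=f'$ and scrolls $\Sigma_1,\dots,\Sigma_l$, such that the graphs $D_{i-1}$ and $D_i$ of $f_{i-1}$ and $f_i$ are sections of $\Sigma_i$. The general fiber of each $\Sigma_i$ is free. Each $f_i$ passes through a very general point of $X$, so it is free or constant \cite[II.3.11]{kol}. For $e\ge\max\deg f_i$, the set $|D_i+(e-\deg f_i)\ell|^\circ$ on $\Sigma_i$ contains a comb on $f_{i-1}$ and a comb on $f_i$.
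\end{proof}

The next lemma lets us split off a general line while keeping marked points fixed. The fiber products in it are taken over the image of $t_1$ and the first marked point of the line. They are irreducible.

\begin{lem}\label{peel}
There is a constant $C_1$ with the following property. For $m\ge1$ and $e\ge C_1m$, there is a non-empty variety $\mc S$ of tuples $(\Sigma,f,f',t_1,\dots,t_m)$ such that:
\begin{enumerate}
\item $\Sigma$ is a scroll of free lines containing the graphs of $f\in H_e$ and $f'\in H_{e-1}$;
\item the $t_i$ are distinct, $f(t_1)\ne f'(t_1)$, and $f(t_i)=f'(t_i)$ for $i\ge2$;
\item the maps from $\mc S$ to $H_{m,e}\times_X\mc L_2$ and to $H_{m,e-1}\times_X\mc L_2$, given by $(f,t,\ell_{t_1},f'(t_1))$ and $(f',t,\ell_{t_1},f(t_1))$, are smooth and hence dominant.
\end{enumerate}
\end{lem}
\begin{proof}
A section $D$ of a scroll of free lines defines $s_D:\PP^1\to\mc L_1$, and
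\begin{equation}\label{twist}
s_D^*T_{ev}=\pi_*N_{\Sigma/\PP^1\times X}(-D).
\end{equation}
Let $D,D'$ be the graphs of $f,f'$. Let $\mc S$ consist of all tuples satisfying (1) and (2) for which $s_D^*T_{ev}$ and $s_{D'}^*T_{ev}$ are globally generated and $D^2,D'^2\ge m$.

Deform $(f,t,\ell_{t_1},f'(t_1))$. The obstruction to deforming the lift $s_D$ with its prescribed value at $t_1$ lies in $H^1(s_D^*T_{ev}(-t_1))=0$. The obstruction to then deforming $D'$ through its $m$ prescribed points lies in $H^1(N_{D'/\Sigma}(-t_1-\dots-t_m))=0$. So the first map in (3) is smooth. By symmetry so is the second.

It remains to show that $\mc S\ne\emptyset$. Let $f_1$ be a very twistable curve, of degree $h$ (Proposition \ref{existence}). After a deformation, $f_1(0)$ is very general. Apply Lemma \ref{link} to $f_1$ and a very general constant map. It gives $j_0$ such that $f_1+j\ell$ is the canonical component for all $j\ge j_0$.

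Let $f_q$ be the composite of $f_1$ with a map $\PP^1\to\PP^1$ of degree $q$. It degenerates to $f_{q-1}\cup f_1$ through free stable maps. For $j\ge j_0$, Lemma \ref{components} gives $f_q+j\ell=f_{q-1}+(h+j)\ell$. By induction, $f_q+j\ell$ is canonical for all $q$ and all $j\ge j_0$.

Pull back the very twisting surface by the same map of degree $q$. Its section $D_q$ has $D_q^2\ge0$, and all summands of $s_{D_q}^*T_{ev}$ have degree at least $q$. Write $e=qh+j$ with $j_0+m<j\le j_0+m+h$. If $e\ge(h+1)(j_0+m+h)$, then $j\le q$. Take general members $D\in|D_q+j\ell|$ and $D'\in|D_q+(j-1)\ell|$. They are graphs of members of $H_e$ and $H_{e-1}$, and they satisfy the conditions defining $\mc S$ on $T_{ev}$, by \eqref{twist}. We have $D^2>D'^2\ge2m$, and the two curves meet transversally in $D'^2+1$ points. Choose $t_2,\dots,t_m$ under these points and $t_1$ general.
\end{proof}

\begin{prop}\label{unpointed}
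$H_e$ is rationally connected for all large $e$.
\end{prop}
\begin{proof}
Fix an integer $e_1\ge C_1$, and let $e_1<e'\le e$. By Lemma \ref{peel}, a general $f\in H_{e'}$ lies on a scroll with a general $f'\in H_{e'-1}$. Let $D$ be the graph of $f$. Consider the members of $|D|^\circ$ with $e-e'$ free lines attached over distinct points of $\PP^1$, away from the vertical components. This family is smooth over $|D|^\circ$ with rationally connected general fiber, so it is rationally connected. It contains combs of degree $e$ on $f$ and on $f'$.

By descending induction on $e'$, a general point of $H_e$ is linked to a comb on a general member of $H_{e_1}$. So the irreducible family of such combs dominates the base $R_e$ of the MRC fibration of the component of $\Gamma_{0,e}$ containing $H_e$.

Suppose that $\dim R_e>0$ for infinitely many $e$. Take a very general pair $f,f'\in H_{e_1}$. For all these $e$, the combs on $f$ and on $f'$ lie in distinct very general fibers over $R_e$. This contradicts Lemma \ref{link}.
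\end{proof}

\begin{prop}\label{pointed}
There is a constant $C$ such that, for $m\ge0$ and $e\ge C(m+1)$, the map $H_{m,e}\to X^m$ is dominant with rationally connected general fiber.
\end{prop}
\begin{proof}
Choose $C$ so that $e-ml\ge C_1m$ and $H_{e-ml}$ is rationally connected. We may assume $m\ge1$.

For $\mathbf i\in\{0,\dots,l\}^m$, let $\mc X_{\mathbf i}$ be the scheme of tuples $(f,t,\xi_1,\dots,\xi_m)$ with
$$(f,t)\in H_{m,\,e-i_1-\dots-i_m},\qquad\xi_j\in\mc C,\qquad f(t_j)=p_{i_j}(\xi_j).$$
Attach the first $i_j$ lines of $\xi_j$ to the graph of $f$ over $t_j$, and mark the point $p_0(\xi_j)$. This defines a map $\mc X_{\mathbf i}\to\Gamma_{m,e}$.

Let $\mathbf i'$ be obtained from $\mathbf i$ by raising $i_j$ by one. Apply Lemma \ref{peel}, with $t_j$ in the role of $t_1$ and the next two-pointed line of $\xi_j$ in the role of $\ell_{t_1}$. By base change we get a scheme with smooth maps to $\mc X_{\mathbf i}$ and $\mc X_{\mathbf i'}$, both with dense image.

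At a point of this scheme, the divisors $D$ and $D'+\ell_{t_j}$ span a pencil on the scroll. Both pass through the $m$ points $(t_i,f(t_i))$ and are smooth there. Attach the tails of $\mc X_{\mathbf i}$ to the members of the pencil at these fixed points. So the two associated stable maps lie on the image of an open subset of $\PP^1$, inside one fiber of $\Gamma_{m,e}\to X^m$.

Compose these correspondences from $(0,\dots,0)$ to $(l,\dots,l)$. We get a scheme over $X^m$ with smooth maps to $H_{m,e}$ and to $\Theta=\mc X_{(l,\dots,l)}$, both with dense image.

The map $\Theta\to X^m\times H_{m,e-ml}$ is a base change of $\mc C^m\to(X^2)^m$. So it is smooth, and its non-empty fibers are rationally connected. Since $H_{m,e-ml}$ is rationally connected, $\Theta\to X^m$ is dominant with rationally connected general fiber. In particular $H_{m,e}\to X^m$ is dominant.

Let $\mathbf p\in X^m$ be general. In the smooth fiber $(\Gamma_{m,e})_{\mathbf p}$, a general point of any component of the open subset $(H_{m,e})_{\mathbf p}$ is linked to a point in the image of $\Theta_{\mathbf p}$. All points of that image are linked to each other. Hence $(H_{m,e})_{\mathbf p}$ is irreducible and rationally connected.
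\end{proof}

\section{Proof of Main Theorem}\label{secproof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $X$ is rationally simply connected, then $k\sum d_j^2<n_G$ by Proposition \ref{necessity}.

Conversely, assume this inequality. Lemma \ref{generalfibers} gives condition (1) of Definition \ref{rss}, and Proposition \ref{existence} gives condition (3). Since $H_{m,e}$ dominates $M_{m,e}$, the general fiber of $H_{m,e}\to X^m$ dominates that of $M_{m,e}\to X^m$. So Proposition \ref{pointed} gives the last assertion of the theorem, and its case $m=2$ is condition (2).
\end{proof}

In type O we have $n_G=n-2k-1$, which gives Theorem \ref{introthm}.

\end{document}
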